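\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Word}{\textnormal{\textsc{Word}}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\SYM}{\mathsf{SYM}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LW}[1]{\mathcal L^{G^{k-1}}_{#1}(\Word_{G,k})}

\title{Symmetric Formulas for Products in Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a transitive group $G\le S_n$, the function $\Word_{G,k}$ asks whether a product of $k$ permutation matrices from $G$ fixes the point $1$. He and Rossman proved that $G^{k-1}$-invariant majority formulas of depth $d$ for this function have size at least $n^{d(k^{1/d}-1)}$, provided that $G$ is simple and $n$ is its minimum degree.

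We determine the invariant formula size exactly for these groups, for $S_n$, and for cyclic groups of prime power order, at every length and every depth. When $k^{1/d}$ is an integer, the size at depth $d+1$ is $kn^{d(k^{1/d}-1)}$, whether the gates are \textsc{and} and \textsc{or} or arbitrary symmetric functions.

We then remove the hypothesis on the group. Let $b$ be least such that $G$ acts faithfully with all orbits of size at most $b$. For every $G$ we prove a lower bound of the same form with base $\sqrt b$, and an upper bound with base $b$. Finally, we show that the base $b$ is not always optimal: some groups have invariant formulas that beat divide and conquer.
\end{abstract}

\section{Introduction}

\subsection{$P$-invariant complexity}

A group $P$ that permutes a set of Boolean variables also permutes the formulas in those variables. A formula is \emph{$P$-invariant} if each element of $P$ leaves it unchanged as an unordered labeled tree.

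We consider three bases, all with unbounded fan-in and with negations at the inputs. The basis $\AC$ has \textsc{and} and \textsc{or} gates, $\TC$ also has majority gates, and $\SYM$ has a gate for every symmetric Boolean function. For a basis $\mathsf B$, let $\mathcal L^P_{\mathsf B_d}(f)$ be the least number of literals in a $P$-invariant formula of depth at most $d$ that computes $f$. Thus
\[
 \mathcal L^P_{\SYM_d}(f)\le \mathcal L^P_{\TC_d}(f)\le \mathcal L^P_{\AC_d}(f).
\]
The value $d=\infty$ means that the depth is unrestricted.

\subsection{The word problem and its formula size}

Let $G\le S_n$ be transitive, with $n\ge2$, and let $k\ge 2$. The input to $\Word_{G,k}$ consists of the $kn^2$ entries of permutation matrices $M_1,\dots,M_k$, which are promised to represent elements of $G$. The output is $(M_1\cdots M_k)_{1,1}$. This function is invariant under $G^{k-1}$, whose $i$th factor permutes the columns of $M_i$ together with the rows of $M_{i+1}$. The family $\Word_{S_n,n}$ is complete for logarithmic space \cite{CM}, so its formula size bears on the question of $\mathsf{NC}^1$ versus $\mathsf{Logspace}$.

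When $k^{1/d}$ is an integer, divide and conquer gives invariant $\AC$ formulas of depth $d+1$ and size $kn^{d(k^{1/d}-1)}$. The main theorem of He and Rossman \cite{HR} states that if $G$ is simple and $n$ is the minimum degree of a faithful permutation representation of $G$, then
\begin{equation}\label{eq:HR}
 \LW{\TC_d}\ge n^{d(k^{1/d}-1)},\qquad \LW{\TC_\infty}\ge n^{\log_2k}.
\end{equation}
They prove the same bounds in the basis $\AC$ for cyclic groups of prime power order. They ask whether the latter bounds extend to $\TC$, and what the invariant formula size is for a general finite group.

\subsection{Our results}

We state our bounds in terms of the best divide-and-conquer recursion.

\begin{definition}
In a rooted forest, let $m_v$ be the number of children of a node $v$. The \emph{cost} of a leaf $i$ is $\kappa(i)=\sum_v(m_v-1)$, summed over the proper ancestors $v$ of $i$. For a tree $T$ and a real $x\ge1$, let $w_x(T)=\sum_ix^{\kappa(i)}$. Let $\tau_d(k,x)$ be the minimum of $w_x(T)$ over trees with $k$ leaves and height at most $d$.
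\end{definition}

Lemma~\ref{lem:trees} shows that $\tau_d(k,x)\ge kx^{d(k^{1/d}-1)}$, with equality when $k^{1/d}$ is an integer. Likewise $\tau_\infty(k,x)\ge kx^{\log_2k}$, with equality when $k$ is a power of $2$. Our first theorem replaces \eqref{eq:HR} by an identity.

\begin{theorem}\label{thm:exact}
Suppose that $G\le S_n$ is a simple group in a faithful representation of minimum degree, or that $G=S_n$, or that $n$ is a prime power and $G$ contains an $n$-cycle. Then for all $k\ge2$ and $1\le d\le\infty$,
\[
 \LW{\SYM_{d+1}}=\LW{\TC_{d+1}}=\LW{\AC_{d+1}}=\tau_d(k,n).
\]
\end{theorem}

Compared with \eqref{eq:HR}, this gains one layer of depth and a factor of $k$, and it allows all symmetric gates. At depth $3$, for example, the lower bound rises from $n^{3(k^{1/3}-1)}$ to $kn^{2(k^{1/2}-1)}$. The last case of the theorem answers the question about cyclic groups affirmatively.

For a general group the degree $n$ is the wrong parameter, because a product can be computed separately in several small actions. Define
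\[
 b(G)=\min\{b: G\text{ has a faithful action whose orbits all have size at most }b\}.
\]

\begin{theorem}\label{thm:all}
Let $G\le S_n$ be any transitive group, and let $b=b(G)$. For all $k\ge2$ and $1\le d\le\infty$,
\[
 \LW{\SYM_{d+1}}\ge\tau_d(k,\sqrt b)\ge\sqrt{\tau_d(k,b)},\qquad
 \LW{\AC_{d+3}}\le|G|^5\,\tau_d(k,b).
\]
If $G$ acts regularly, the upper bound holds at depth $d+1$. If $G$ is abelian or simple, the lower bound improves to $\tau_d(k,b)$.
\end{theorem}

In particular, fix a nontrivial finite group in its regular representation, and fix $d$. As $k\to\infty$, the logarithm of the invariant size at depth $d+1$ lies between $\frac12-o(1)$ and $1+o(1)$ times $dk^{1/d}\log b(G)$.

The bounds of \cite{HR} for a general group come from its simple and cyclic subgroups. For an extraspecial group of order $2^{2m+1}$ they have base at most $4$. Such a group has $b(G)\ge2^{m+1}$, so Theorem~\ref{thm:all} gives base at least $2^{(m+1)/2}$.

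It is natural to conjecture that the true base is always $b(G)$. This is false.

\begin{theorem}\label{thm:gap}
The following hold in every faithful transitive representation of the groups concerned.
\begin{enumerate}
\item[(a)] There is a group $G$ with $\LW{\AC_\infty}=O(k^{18.7})$ and $\tau_\infty(k,b(G))\ge k^{19}$.
\item[(b)] There is a group $G$ of order $256$ such that, for every $c>4/5$ and a suitable $d=\Theta(\log k)$, we have $\LW{\AC_{d+1}}=o(\tau_d(k,b(G)^c))$.
\end{enumerate}
\end{theorem}

Thus the best exponent $c$ for which the lower bound $\tau_d(k,b(G)^c)$ holds for all groups lies between $1/2$ and $4/5$. We do not determine it.

\subsection{The lower bound technique}

We use one argument for all groups. Choose a subgroup $Z\le G$ of prime order $p$, and restrict the inputs to $Z^k\cong\FF_p^k$. The stabilizer of a root-to-leaf branch of the formula meets $Z^{k-1}$ in a subspace. By linear algebra, we find $k$ branches whose subspaces have codimensions at least the leaf costs of a tree of height at most $d$.

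Only then do we use the whole group $G^{k-1}$. A branch of codimension $s$ has at least $\beta^s$ images under it, where $\beta$ is a parameter defined by subgroups of powers of $G$. Section~\ref{sec:framework} carries out this reduction, and Section~\ref{sec:apply} estimates $\beta$. Section~\ref{sec:gap} shows that a subgroup of $G^2$ witnessing $\beta<b(G)$ can lead to smaller formulas.

\subsection{Related work}

The closest earlier work is \cite{HR}, together with Rossman's lower bound $2^{d(k^{1/d}-1)}$ for invariant $\AC$ formulas of depth $d+1$ when $G=S_2$ \cite{Ros18}. From these papers we take the use of orbit sizes and of orthogonal complements of stabilizers. The idea of intersecting stabilizers with a power of a subgroup of prime order appears in \cite{HR} for cyclic groups. We quote \eqref{eq:HR} from the arXiv version of \cite{HR}, which points out the gap of one layer. The later summary in \cite{Ros24} describes the bound for $S_n$ as matching the depth-$(d+1)$ construction up to a factor $n^{O(1)}$. Theorem~\ref{thm:exact} loses no factor.

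D\"orfler and Rogovskyy \cite{DR}, extending work of Snir, prove the bound $kn^{d(k^{1/d}-1)}$ for \emph{monotone arithmetic} formulas of product depth $d$ for iterated matrix multiplication. Our formulas may use negations and cancellation, and they need only be correct on permutation matrices. Other recent lower bounds under symmetry concern algebraic formulas and circuits invariant under row and column permutations \cite{DPS,DDPS}, and modular circuits \cite{Pago}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. Groups act on the right. An input is a tuple $x=(x_1,\dots,x_k)\in G^k$, and the variable $M_{i,a,a'}$ is true if $ax_i=a'$. An element $h=(h_0,\dots,h_k)$ of $G^{k+1}$ acts on inputs and variables by
\[
 (xh)_i=h_{i-1}^{-1}x_ih_i,\qquad M_{i,a,a'}\,h=M_{i,\,ah_{i-1},\,a'h_i}.
\]
It acts on formulas by renaming variables, so that $(\Phi h)(xh)=\Phi(x)$. Throughout, $P=G^{k-1}$ is the subgroup given by $h_0=h_k=1$, and \emph{invariant} means $P$-invariant.

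Formulas are taken up to isomorphism of unordered labeled trees. Leaves are literals or constants, and size counts the literals. The output of a $\SYM$ gate is a function of the number of its children that are true. In our constructions we push negations to the leaves and merge adjacent gates of the same type. Both operations commute with the group action.

For $z\in G\setminus\{1\}$, let $\delta(z)$ be the least index of a subgroup that does not contain $z$. Passing between actions and point stabilizers shows that $b(G)=\max_z\delta(z)$. Since $\delta(z)\le\delta(z^j)$ whenever $z^j\ne1$, the maximum is attained at an element of prime order.

\begin{lemma}\label{lem:trees}
For $x\ge1$ and finite $d\ge1$,
\[
 kx^{d(k^{1/d}-1)}\le\tau_d(k,x)\le kx^{d(\lceil k^{1/d}\rceil-1)},\qquad
 kx^{\log_2k}\le\tau_\infty(k,x)\le kx^{\lceil\log_2k\rceil}.
\]
Also $\tau_d(k,x^2)\le\tau_d(k,x)^2$ for $1\le d\le\infty$.
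\end{lemma}

\begin{proof}
For the upper bounds, prune a complete $\lceil k^{1/d}\rceil$-ary tree or a complete binary tree. For the lower bounds, let $N_i$ be the product of $m_v$ over the proper ancestors of leaf $i$. A random walk down from the root reaches $i$ with probability $1/N_i$. Hence $\sum_i1/N_i=1$, and the geometric mean of the $N_i$ is at least $k$.

We have $\kappa(i)\ge\log_2N_i$. If the height is at most $d$, the AM--GM inequality also gives $\kappa(i)\ge d(N_i^{1/d}-1)$. The average cost is therefore at least $\log_2k$, respectively $d(k^{1/d}-1)$, and the lower bounds follow by convexity. The last claim follows from $w_{x^2}(T)\le w_x(T)^2$.
\end{proof}

\section{$G^{k-1}$-invariant formulas for $\Word_{G,k}$}\label{sec:upper}

We run the construction of \cite{HR} along an arbitrary tree and in an arbitrary action. Let $T$ have height at most $d$ and leaves $1,\dots,k$ from left to right. Let $G$ act on a set $X$.

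For each node $t$ and all $u,u'\in X$, we define formulas $\Sigma_t(u,u')$ and $\Pi_t(u,u')$. Both say that the product of the $x_i$ below $t$ sends $u$ to $u'$. At leaf $i$, both are the \emph{atom} $[ux_i=u']$. If $t$ has children $t_1,\dots,t_m$, put
\begin{align*}
 \Sigma_t(u_0,u_m)&=\bigvee_{u_1,\dots,u_{m-1}\in X}\ \bigwedge_{j\le m}\Pi_{t_j}(u_{j-1},u_j),\\
 \Pi_t(u_0,u_m)&=\bigwedge_{u_1,\dots,u_{m-1}\in X}\Big(\bigvee_{j<m}\neg\Pi_{t_j}(u_{j-1},u_j)\ \vee\ \Sigma_{t_m}(u_{m-1},u_m)\Big).
\end{align*}
These are correct because exactly one choice of $u_1,\dots,u_{m-1}$ satisfies the first $m-1$ conditions.

Write $\Pi^X(u,u')$ for the second formula at the root. It has $w_{|X|}(T)$ atoms, and after merging it has depth at most $d+1$ above them. Suppose that each $h\in G^{k+1}$ sends the atom $[ux_i=u']$ to $[(uh_{i-1})x_i=u'h_i]$. Then induction gives
\begin{equation}\label{eq:equiv}
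 \Pi^X(u,u')\,h=\Pi^X(uh_0,u'h_k).
\end{equation}
For $X=[n]$ the atoms are variables. The formula $\Pi^X(1,1)$ then shows that
\begin{equation}\label{eq:upper}
 \LW{\AC_{d+1}}\le\tau_d(k,n).
\end{equation}

\begin{definition}
Let $N\trianglelefteq G$. A \emph{multiplier modulo $N$} of length $k$ is a family $(F_\gamma)_{\gamma\in G/N}$ of $\AC$ formulas such that $F_\gamma$ tests whether $x_1\cdots x_k\in\gamma$, and $F_\gamma h=F_{h_0^{-1}\gamma h_k}$ for all $h\in G^{k+1}$. Its size and depth are the maxima over the family. When $N=1$ we just say \emph{multiplier}.
\end{definition}

A multiplier gives the invariant formula $\bigvee_gF_g$ for $\Word_{G,k}$, where $g$ ranges over the stabilizer of the point $1$. If $G$ is regular, this formula is simply $F_1$.

\begin{lemma}\label{lem:mult}
Let $T$ have $k$ leaves and height at most $d$. There is a multiplier modulo $N$ of length $k$, size at most $|G|^4w_{b(G/N)}(T)$, and depth at most $d+2$. If $G$ is regular, depth $d+1$ suffices.
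\end{lemma}

\begin{proof}
Choose a faithful action of $G/N$ with at most $|G|$ orbits $X$, each of size at most $b(G/N)$. Put
\[
 F_\gamma=\bigwedge_X\bigwedge_{u\in X}\Pi^X(u,u\gamma),\qquad\text{with atoms}\qquad
 [ux_i=u']=\bigvee_{g\in G:\,ug=u'}\ \bigwedge_{a\in[n]}M_{i,a,ag}.
\]
These atoms have size at most $|G|^2$ and transform as required for \eqref{eq:equiv}. The same is true of the dual form $\bigwedge_{g:\,ug\ne u'}\bigvee_a\neg M_{i,a,ag}$. At each occurrence we use the form that merges with the gate above it. This adds one layer.

If $G$ is regular, identify $[n]$ with $G$. Use instead the disjunction of the $M_{i,a,a'}$ with $ua^{-1}a'=u'$, or the conjunction of the $\neg M_{i,a,a'}$ with $ua^{-1}a'\ne u'$. This adds no layer.
\end{proof}

\section{The lower bound framework}\label{sec:framework}

\begin{definition}
For $z\in G$ of prime order, let
\[
 \beta(G,z)=\inf\big\{[G^s:H]^{1/s}\ :\ s\ge1,\ H\le G^s,\ H\cap\langle z\rangle^s=1\big\}.
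\]
Let $\beta(G)$ be the maximum of $\beta(G,z)$ over all such $z$.
\end{definition}

Taking $s=1$ shows that $\beta(G)\le b(G)$. This section proves the following bound.

\begin{theorem}\label{thm:beta}
For every transitive $G\le S_n$, every $k\ge2$ and $1\le d\le\infty$,
\[
 \LW{\SYM_{d+1}}\ge\tau_d(k,\beta(G)).
\]
\end{theorem}

Fix an invariant formula $\Phi$ for $\Word_{G,k}$, and an element $z$ of prime order $p$ with $\beta(G,z)=\beta(G)$. Conjugating $z$ does not change $\beta(G,z)$, so by transitivity we may assume that $z$ moves the point $1$. Let $Z=\langle z\rangle$.

Identify $x\in\FF_p^k$ with the input $(z^{x_1},\dots,z^{x_k})$. On these inputs, $\Phi$ tests whether $\sum_ix_i=0$. The element $(z^{t_1},\dots,z^{t_{k-1}})$ of $P$ translates $x$ by the vector $(t_i-t_{i-1})_{i\in[k]}$, where $t_0=t_k=0$. This identifies $Z^{k-1}$ with the hyperplane $E=\mathbf 1^\perp$, where $\mathbf 1$ is the all-ones vector. We write $e_i$ for the unit vectors and $\FF_p^S$ for the span of $\{e_i:i\in S\}$.

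\subsection{Subspaces attached to branches}

A \emph{branch} is a sequence of formulas that starts with $\Phi$, in which each later term is a child of the preceding one. Isomorphic children give the same branch, so at most $\mathrm{size}(\Phi)$ branches end in a literal. Since $\Phi$ is invariant, $P$ acts on branches term by term.

For a branch $u$, let $\Phi_u$ be its last term, and let $f_u:\FF_p^k\to\{0,1\}$ be the function that $\Phi_u$ computes. Let $P_u$ be the stabilizer of $u$, and put
\[
 E_u=P_u\cap E,\qquad c(u)=\dim E-\dim E_u.
\]
The \emph{successors} of $u$ are its extensions by one term. If $v$ is a successor of $u$, then $E_v\subseteq E_u$.

We define subspaces $V_u\subseteq\FF_p^k$ from the leaves upward. If $\Phi_u$ is a literal of $M_i$ and $f_u$ is nonconstant, let $V_u=\langle e_i\rangle$. For any other leaf, let $V_u=0$. If $\Phi_u$ is not a leaf, let
\[
 V_u=\sum_{v\text{ successor of }u}W_v,\qquad\text{where}\quad W_v=V_v\cap E_u^\perp.
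\]

\begin{lemma}\label{lem:periods}
For every branch $u$ we have $V_u\subseteq E_u^\perp$, and $f_u$ is invariant under translation by $V_u^\perp$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_u$ is a leaf. There is nothing to prove if $f_u$ is constant. Otherwise $f_u$ is a nonconstant function of one coordinate $x_i$, which gives the second claim. It is also invariant under $E_u$. As $p$ is prime, every vector of $E_u$ has $i$th coordinate zero, which gives the first claim.

If $\Phi_u$ is not a leaf, the first claim holds by definition. Let $\sigma(x)=\sum_v\mu_vf_v(x)$ count the true children of $\Phi_u$, where $\mu_v$ is the multiplicity of the child $\Phi_v$. The group $E_u$ permutes the children and preserves multiplicities, so $\sigma$ is $E_u$-invariant. Hence, over the integers,
\[
 |E_u|\,\sigma(x)=\sum_v\mu_v\sum_{e\in E_u}f_v(x+e).
\]
The inner sum is invariant under $E_u$ and, by induction, under $V_v^\perp$. It is therefore invariant under $E_u+V_v^\perp=W_v^\perp$, which contains $V_u^\perp$. So $\sigma$ is invariant under $V_u^\perp$, and $f_u$ is a function of $\sigma$.
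\end{proof}

\subsection{Extracting a tree}

To make the induction work, we construct a forest, and we work modulo an arbitrary subspace.

\begin{lemma}\label{lem:forest}
Let $d\ge0$, and let $u$ be a branch such that $\Phi_u$ has depth at most $d+1$. Let $X\subseteq\FF_p^k$ be a subspace, and put $r=\dim((V_u+X)/X)$. There is a forest of at most $r$ trees, each of height at most $d$, whose leaves are labeled bijectively by a set $S\subseteq[k]$, such that:
\begin{enumerate}
\item[(i)] $V_u\subseteq X+\FF_p^S$;
\item[(ii)] for every $i\in S$, some branch $\ell_i$ that begins with $u$ and ends in a literal of $M_i$ satisfies $c(\ell_i)-c(u)\ge\kappa(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. If $\Phi_u$ has depth at most $1$, then $V_u$ is spanned by unit vectors $e_i$, each arising from a literal of $M_i$ in $\Phi_u$. Choose $r$ of them that span $V_u$ modulo $X$, and take $r$ isolated leaves. All costs are zero, so (ii) holds.

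Otherwise $d\ge1$. List the successors of $u$ as $v_1,\dots,v_m$, and put
\[
 X_0=X,\qquad X_j=X_{j-1}+W_{v_j},\qquad r_j=\dim(X_j/X_{j-1}),\qquad s_j=c(v_j)-c(u).
\]
Then $X_m=X+V_u$ and $\sum_jr_j=r$. By Lemma~\ref{lem:periods}, $V_{v_j}$ lies in $E_{v_j}^\perp$, in which $E_u^\perp$ has codimension $s_j$. Thus $W_{v_j}$ has codimension at most $s_j$ in $V_{v_j}$, and
\[
 \dim\big((V_{v_j}+X_{j-1})/X_{j-1}\big)\le r_j+s_j.
\]

For each $j$ with $r_j>0$, apply the induction hypothesis to $v_j$ and $X_{j-1}$. This gives a label set $S_j$ and a forest of $t_j\le r_j+s_j$ trees of height at most $d-1$. If $t_j>r_j$, join $t_j-r_j+1$ of these trees under a new root. There are now at most $r_j$ trees, each of height at most $d$. Every cost has grown by at most $s_j$, so (ii) holds relative to $u$.

Take the disjoint union of these forests, and let $S=\bigcup_jS_j$. If $r_j>0$, then $X_j\subseteq X_{j-1}+\FF_p^{S_j}$, and otherwise $X_j=X_{j-1}$. This proves (i). Finally, keep one leaf with each label, and delete all nodes that have no kept leaf at or below them. This does not increase any cost, any height, or the number of trees.
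\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
It suffices to treat finite $d$. Suppose that $\Phi$ has depth at most $d+1$, and let $u$ be the branch consisting of $\Phi$ alone. Here $E_u=E$ and $f_u$ is nonconstant, so Lemma~\ref{lem:periods} gives $V_u=\langle\mathbf 1\rangle$.

Apply Lemma~\ref{lem:forest} with $X=0$. Then $r=1$, and (i) forces $S=[k]$. We obtain one tree with $k$ leaves and height at most $d$, together with branches $\ell_1,\dots,\ell_k$ such that $c(\ell_i)\ge\kappa(i)$.

Fix $i$ and let $s=c(\ell_i)$. The subspace $P_{\ell_i}\cap Z^{k-1}$ has codimension $s$ in $Z^{k-1}$. It therefore has a complement $Z^J$, where $J\subseteq[k-1]$ indexes $s$ of the direct factors of $P$. So $P_{\ell_i}\cap G^J$ meets $Z^J$ trivially, and
\[
 [P:P_{\ell_i}]\ge[G^J:P_{\ell_i}\cap G^J]\ge\beta(G)^s\ge\beta(G)^{\kappa(i)}.
\]
Every branch in the $P$-orbit of $\ell_i$ ends in a literal of $M_i$, so these $k$ orbits are disjoint. Hence
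\[
 \mathrm{size}(\Phi)\ge\sum_{i\in[k]}\beta(G)^{\kappa(i)}\ge\tau_d(k,\beta(G)).\qedhere
\]
\end{proof}

\section{Applying the framework}\label{sec:apply}

\subsection{Structural results}

Let $H\le G_1\times\dots\times G_s$. Write $\pi_i$ for the $i$th projection, and view each $G_i$ as a subgroup of the product. Define
\[
 A_i=\pi_i\big(H\cap(G_1\times\dots\times G_i)\big),\qquad
 B_i=\pi_i\big(H\cap(G_i\times\dots\times G_s)\big).
\]
These groups, and the following facts about them, are familiar from the theory of group codes of Forney and Trott \cite{FT}.

\begin{lemma}\label{lem:AB}
The groups $A_i$, $B_i$ and $H\cap G_i$ are normal in $\pi_i(H)$. Moreover,
\[
 \prod_i|A_i|=\prod_i|B_i|=|H|,\qquad [A_i,B_i]\le[H,H]\cap G_i.
\]
\end{lemma}

\begin{proof}
Each of the three groups is the image under $\pi_i$ of a normal subgroup of $H$. The $A_i$ are the successive quotients of the chain of subgroups $H\cap(G_1\times\dots\times G_i)$, and the $B_i$ arise in the same way from the reverse order. Finally, take an element of $H$ that is trivial after coordinate $i$ and one that is trivial before coordinate $i$. Their commutator is trivial outside coordinate $i$.
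\end{proof}

\subsection{Simple groups and cyclic groups}

Lev \cite{Lev} proved that a nontrivial finite group $G$ that is not of prime order has a proper subgroup of order at least $\sqrt{|G|}$. Like \cite{HR}, we need this only for nonabelian simple groups. It is our only use of the classification of finite simple groups, and it is immediate for alternating groups.

\begin{lemma}\label{lem:values}\leavevmode
\begin{enumerate}
\item[(a)] If $1\ne L\le G$, then $\beta(G)\ge\beta(L)$.
\item[(b)] If $G$ is cyclic of prime power order $q$, then $\beta(G)=q$.
\item[(c)] If $G$ is nonabelian simple, then $\beta(G)=b(G)$, and this is the minimum degree of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $[G^s:H]\ge[L^s:H\cap L^s]$. In part (b), $\langle z\rangle^s$ contains every element of prime order in $G^s$. Only the trivial subgroup meets it trivially.

For (c), let $b$ be the least index of a proper subgroup. By simplicity, $b$ equals both $b(G)$ and the minimum degree. Lev's theorem gives $|G|\ge b^2$. Let $H\le G^s$ meet $\langle z\rangle^s$ trivially.

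If $\pi_i(H)\ne G$, then $A_i$ and $B_i$ are both proper. If $\pi_i(H)=G$, then the normal subgroup $H\cap G_i$ omits $z$ and is trivial. So $A_i$ and $B_i$ are commuting normal subgroups of $G$, and one of them is trivial. In both cases $[G:A_i][G:B_i]\ge b^2$. Multiplying over $i$ gives $[G^s:H]^2\ge b^{2s}$.
\end{proof}

\subsection{Arbitrary finite groups}

The next proof combines the two reasons for large index seen above: commutators, and roots of $z$ of large order. We balance them by an extremal choice, in the spirit of the measuring argument of Chermak and Delgado \cite{CD}.

\begin{lemma}\label{lem:sqrt}
Let $z\in G$ have prime order $p$, and let $H\le G^s$ satisfy $H\cap\langle z\rangle^s=1$. There are subgroups $K_1,\dots,K_s$ of $G$, none containing $z$, with
\[
 \prod_i[G:K_i]\le[G^s:H]^2.
\]
Consequently $\beta(G)\ge\sqrt{b(G)}$.
\end{lemma}

\begin{proof}
Let $N_i$ be the intersection of $H$ with the $i$th factor. Put
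\[
 Q_i=\pi_i(H)/N_i,\qquad Q=\prod_iQ_i,\qquad \bar H=H\Big/\prod_iN_i\ \le\ Q,\qquad I=[Q:\bar H].
\]
Then $\bar H\cap Q_i=1$ and $[G^s:H]=I\prod_i[G:\pi_i(H)]$. Let $J=\{i:z\in\pi_i(H)\}$. For $i\in J$, let $z_i$ be the image of $z$ in $Q_i$. It has order $p$, and $\bar H$ meets $\prod_{i\in J}\langle z_i\rangle$ trivially.

Call a pair $(D,Y)$ \emph{admissible at $i$} if $D\le Q_i$, the group $Y$ is central in $D$, and one of the following holds: $Y=1$, or $i\in J$ and $Y$ is a cyclic $p$-group containing $z_i$. Choose an admissible pair $(D_i,Y_i)$ that maximizes $m_i=|D_i||Y_i|$. The pair $(Q_i,1)$ shows that $m_i\ge|Q_i|$.

Let $D=\prod_iD_i$ and $Y=\prod_iY_i$. Every element of order $p$ in $Y$ lies in $\prod_{i\in J}\langle z_i\rangle$, so $Y\cap\bar H=1$. The group $H^*=(\bar H\cap D)Y$ therefore satisfies
\begin{equation}\label{eq:Hstar}
 |H^*|=|\bar H\cap D|\,|Y|\ge\frac{|D||Y|}{I}=\frac1I\prod_im_i.
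\end{equation}
Let $A_i,B_i\le Q_i$ be the groups of Lemma~\ref{lem:AB} for $H^*$. Since $Y$ is central in $D$, we have $[H^*,H^*]\le\bar H$. Hence $[A_i,B_i]\le\bar H\cap Q_i=1$. Thus $A_iB_i$ is a group, and $C_i=A_i\cap B_i$ is central in it.

We next choose subgroups $\bar K_i$ and $Y_i'$ of $C_i$. If $i\notin J$ or $z_i\notin C_i$, let $\bar K_i=C_i$ and $Y_i'=1$. Otherwise, write the abelian group $C_i$ as a direct product of cyclic groups of prime power order. Among the factors in which $z_i$ has a nontrivial component, choose one of least order, say $p^e$. Let $\bar K_i$ be the product of all the other factors, so that $z_i\notin\bar K_i$. Every component of $z_i$ is a $p^{e-1}$th power, so $z_i$ lies in a cyclic subgroup $Y_i'\le C_i$ of order $p^e$.

In both cases $[C_i:\bar K_i]=|Y_i'|$, and $(A_iB_i,Y_i')$ is admissible at $i$. By the maximality of $m_i$,
\[
 |\bar K_i|=\frac{|A_i||B_i|}{|A_iB_i|\,|Y_i'|}\ge\frac{|A_i||B_i|}{m_i}.
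\]
Multiply over $i$, and use Lemma~\ref{lem:AB} and \eqref{eq:Hstar}:
\[
 \prod_i|\bar K_i|\ge\frac{|H^*|^2}{\prod_im_i}\ge\frac{\prod_im_i}{I^2}\ge\frac{|Q|}{I^2}.
\]
Let $K_i$ be the preimage of $\bar K_i$ in $\pi_i(H)$. Then $z\notin K_i$, and
\[
 \prod_i[G:K_i]\le I^2\prod_i[G:\pi_i(H)]\le[G^s:H]^2.
\]
The left side is at least $\delta(z)^s$. Choosing $z$ with $\delta(z)=b(G)$ proves the last assertion.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In each case Lemma~\ref{lem:values} gives $\beta(G)\ge n$. For $G=S_n$, use the alternating subgroup when $n\ge5$, and an $n$-cycle when $n\in\{2,3,4\}$. Theorem~\ref{thm:beta} gives the lower bound in the basis $\SYM$, and \eqref{eq:upper} gives the upper bound in the basis $\AC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound follows from Theorem~\ref{thm:beta} and Lemmas~\ref{lem:sqrt} and~\ref{lem:trees}. The upper bounds follow from Lemma~\ref{lem:mult} with $N=1$ and the remark before it.

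If $G$ is simple, then $\beta(G)=b(G)$ by Lemma~\ref{lem:values}. If $G$ is abelian, write it as a product of cyclic groups of prime power order, and let $q$ be the largest of these orders. Then $b(G)\le q\le\beta(G)$.
\end{proof}

\section{Groups with unexpectedly small formulas}\label{sec:gap}

The formulas of Section~\ref{sec:upper} guess each intermediate point separately. If products modulo a normal subgroup are cheap, we can instead guess two partial products together, up to a coset, and recover them from their images in the quotient. This resembles compression with side information \cite{SW}.

\subsection{Guessing a coset}

\begin{lemma}\label{lem:compress}
Let $N\trianglelefteq G$, and let $H\le G^2$ satisfy $H\cap N^2=1$. Put $I=[G^2:H]$ and $b'=b(G/N)$. For every $\varepsilon>0$, the function $\Word_{G,k}$ has invariant $\AC$ formulas
\begin{enumerate}
\item[(a)] of size $O\big(k^{1+\varepsilon+\max(\log_3I,\ \log_2b')}\big)$;
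\item[(b)] of size $O\big(k^{1+\varepsilon+\max(\log_3I,\ 2\log_3b')}\big)$ and depth at most $(1+\varepsilon)\log_3k+O(1)$.
\end{enumerate}
The implied constants depend on $G$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $t\ge1$ and put $m=3^t$. Let $F$ be a multiplier and $\bar F$ a multiplier modulo $N$, both of length $\ell$. We construct a multiplier of length $m\ell$. Split the input into $m$ blocks of length $\ell$, with products $y_1,\dots,y_m$. A superscript $(i)$ will denote a formula applied to block $i$. Fix $a,a'\in G$, and write $s_j=ay_1\cdots y_j$.

\emph{Guesses.} Number the block boundaries $0,\dots,m$, and place the blocks at the leaves of a complete ternary tree. Each internal node \emph{owns} the two boundaries $j<j'$ that separate its children. A \emph{guess} at this node is a right coset $C$ of $H$ in $G^2$.

Since $H\cap N^2=1$, at most one pair $(g,g')\in C$ is congruent to $(s_j,s_{j'})$ modulo $N^2$. If there is such a pair, we give the boundaries $j,j'$ the \emph{values} $g,g'$. Otherwise they have no value. The boundaries $0$ and $m$ have the values $a$ and $a'$.

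For a fixed guess, whether boundary $j$ has value $g$ depends only on $(y_1N,\dots,y_mN)$. We express this condition by the formula
\[
 \Delta_j(g)=\bigvee_{(\gamma_1,\dots,\gamma_m)}\ \bigwedge_{i\in[m]}\bar F^{(i)}_{\gamma_i},
\]
where the disjunction ranges over all tuples of cosets for which the condition holds. For $j\in\{0,m\}$, let $\Delta_j(g)$ be the appropriate constant instead.

\emph{Formulas.} Let $v$ be a node whose blocks lie between the boundaries $\lambda<\rho$, and fix guesses at its proper ancestors. Each of $\lambda,\rho$ either belongs to $\{0,m\}$ or is owned by one of these ancestors. Call $v$ \emph{consistent} if $\lambda,\rho$ have values $g,g'$ with $gy_{\lambda+1}\cdots y_\rho=g'$.

We define formulas $\Sigma_v$ and $\Pi_v$ that test consistency. At the leaf for block $i$, both are
\[
 \bigvee_{g,g'\in G}\Big(\Delta_{i-1}(g)\wedge\Delta_i(g')\wedge F^{(i)}_{g^{-1}g'}\Big).
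\]
If $v$ has children $v_1,v_2,v_3$, we record its guess $C$ as a superscript and put
\begin{align*}
 \Sigma_v&=\bigvee_C\big(\Pi^C_{v_1}\wedge\Pi^C_{v_2}\wedge\Pi^C_{v_3}\big),\\
 \Pi_v&=\Big(\bigvee_{g\in G}\Delta_\lambda(g)\Big)\wedge\bigwedge_C\big(\neg\Pi^C_{v_1}\vee\neg\Pi^C_{v_2}\vee\Sigma^C_{v_3}\big).
\end{align*}
If $\lambda$ has no value, both formulas are false. If it has value $g$, then $g\equiv s_\lambda$ modulo $N$. Exactly one guess then makes both $v_1$ and $v_2$ consistent, namely the coset of
\[
 (gy_{\lambda+1}\cdots y_j,\ gy_{\lambda+1}\cdots y_{j'}),
\]
where $j,j'$ are the boundaries owned by $v$. For this guess, $v_3$ is consistent if and only if $v$ is. So both formulas are correct, by induction.

Write $\Pi(a,a')$ for the second formula at the root. It tests whether $ay_1\cdots y_m=a'$. Set $F'_g=\bigwedge_{a\in G}\Pi(a,ag)$.

\emph{Invariance.} Let $h\in G^{m\ell+1}$, and put $\eta_j=h_{j\ell}$. Applying $h$ changes each subscript $\gamma$ of $F^{(i)}$ or $\bar F^{(i)}$ to $\eta_{i-1}^{-1}\gamma\eta_i$. On each formula above, this has the same effect as replacing $a,a'$ by $a\eta_0,a'\eta_m$, each value $g$ at boundary $j$ by $g\eta_j$, and each guess $C$ for boundaries $j,j'$ by $C(\eta_j,\eta_{j'})$. These maps permute the sets of values and guesses. Hence $\Pi(a,a')h=\Pi(a\eta_0,a'\eta_m)$, and $F'$ is a multiplier.

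\emph{Size and depth.} Counting the copies of $F$ and merging gates gives
\begin{align*}
 \mathrm{size}(F')&\le|G|^3(3I)^t\,\mathrm{size}(F)+O_{G,t}(\mathrm{size}(\bar F)),\\
 \mathrm{depth}(F')&\le t+c_0+\max(\mathrm{depth}(F),\mathrm{depth}(\bar F)),
\end{align*}
where $c_0$ is an absolute constant. Choose $t$ so that $|G|^3<3^{\varepsilon t}$ and $c_0\le\varepsilon t$. Iterate over $\ell=1,m,m^2,\dots$, taking the initial $F$ and every $\bar F$ from Lemma~\ref{lem:mult}. If $\mathrm{size}(\bar F)=O(\ell^{1+\alpha})$, the recurrence gives $\mathrm{size}(F)=O(\ell^{1+\varepsilon+\max(\log_3I,\,\alpha)})$.

Using balanced binary trees for $\bar F$ gives $\alpha=\log_2b'$. Using complete ternary trees gives $\alpha=2\log_3b'$ and $\mathrm{depth}(\bar F)\le\log_3\ell+2$. This proves (a) and (b) when $k$ is a power of $m$. For other $k$, use the next power of $m$ and set the surplus inputs to the identity. This preserves invariance under $G^{k-1}$.
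\end{proof}

\subsection{Two groups}

\begin{lemma}\label{lem:groups}
For each row of the following table, there are a group $G$, a central subgroup $Z$ of order $2$, and a subgroup $H\le G^2$ with $H\cap Z^2=1$ that have the stated parameters.
\[
\begin{array}{c|c|c}
 |G|=[G^2:H] & b(G) & b(G/Z)\\ \hline
 256 & \ge32 & \le16\\
 257\cdot2^{20} & \ge2^{18} & \le2^{17}
\end{array}
\]
\end{lemma}

\begin{proof}
Take $f=2$ for the first row and $f=8$ for the second. Let $\FF$ be the field of order $2^{2f}$, and write $\bar x=x^{2^f}$. Choose $\theta\in\FF$ with $\theta+\bar\theta=1$, and choose $\omega\in\FF_4\setminus\FF_2$. Since $f$ is even, $\bar\omega=\omega$. Put
\[
 B(x,y)=\Tr_{\FF/\FF_4}(\theta x\bar y),\qquad\text{so that}\qquad B(x,x)=\Tr_{\FF_{2^f}/\FF_4}(x\bar x).
\]
As $B$ is biadditive, the set $O=\FF\times\FF_2\times\FF_2\times\FF_4$ is a group under
\[
 (x,u,v,c)(x',u',v',c')=(x+x',\,u+u',\,v+v',\,c+c'+B(x,x')+uv').
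\]
We identify $\FF_4$ with the central subgroup given by the last coordinate.

Let $R=1$ if $f=2$. If $f=8$, let $R=\{r\in\FF:r\bar r=1\}$, which has prime order $257$. The group $R$ acts on $O$ by multiplying the first coordinate. Put $G=O\rtimes R$, $z=(0,0,0,1)$ and $Z=\langle z\rangle$. Then $|G|=2^{2f+4}|R|$. Also let $L=\{(x,0,0,c):x\in\FF,\,c\in\FF_4\}\rtimes R$, a subgroup of index $4$. (For $f=2$, this is the Suzuki $2$-group that occurs as a Sylow subgroup of $\mathrm{PSU}_3(4)$.)

\emph{The subgroup $H$.} The map $(x,0,0,c)\mapsto(\omega x,0,0,\omega^2c)$ extends to an automorphism $\phi$ of $L$ that fixes $R$ pointwise. Note that $\phi(z)\notin Z$. The subgroup $J=\langle(0,1,0,0)\rangle$ has order $2$, centralizes $L$, and meets $L$ trivially. Hence
\[
 H=\{(gj,\ \phi(g)j'):g\in L,\ j,j'\in J\}
\]
is a subgroup of order $4|L|=|G|$. An element of $H\cap Z^2$ has $j=j'=1$ and $g,\phi(g)\in Z$, so it is trivial.

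\emph{The quotient.} We have $G/Z\cong L/Z\times C_2^2$. For $f=2$, the images of $(1,0,0,0)$ and $(0,0,0,\omega)$ generate distinct subgroups of $L/Z$ of order $2$ and index $16$. For $f=8$, the image of $R$ is not normal in $L/Z$, so it has two distinct conjugates of order $257$ and index $2^{17}$. In each case the two subgroups intersect trivially. This gives the bound on $b(G/Z)$.

\emph{Subgroups omitting $z$.} Let $K\le G$ with $z\notin K$. Some $\FF_2$-linear map $\chi:\FF_4\to\FF_2$ has $\chi(1)=1$ and vanishes on $K\cap\FF_4$. Let $U$ be the image of $K\cap O$ in $O/\FF_4=\FF\oplus\FF_2^2$. Then $|K\cap O|\le2|U|$. The square of $(x,u,v,c)$ is $(0,0,0,B(x,x)+uv)$, so the quadratic form
\[
 q(x,u,v)=\chi(B(x,x))+uv
\]
vanishes on $U$.

The norm $x\mapsto x\bar x$ takes each nonzero value in $\FF_{2^f}$ exactly $2^f+1$ times. So the form $\chi(B(x,x))$ on $\FF$ has $1+(2^f+1)(2^{f-1}-1)=2^{2f-1}-2^{f-1}$ zeros, which means that it is nondegenerate of minus type. Thus $q$ is of minus type in dimension $2f+2$, and its Witt index is $f$. Therefore $\dim U\le f$ and $[O:K\cap O]\ge2^{f+3}$. For $f=2$ this gives $\delta(z)\ge32$.

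Now let $f=8$. If $K\le O$, then $[G:K]\ge257\cdot2^{11}>2^{18}$. Otherwise $KO=G$, and $U$ is $R$-invariant. Since $2$ has order $16$ modulo $257$, the group $R$ acts irreducibly on $\FF$ over $\FF_2$. Suppose that $U$ contains $(x,u,v)$ with $x\ne0$. Then it contains $((r-1)x,0,0)$ for every $r\in R$, and hence all of $\FF$. This contradicts $\dim U\le8$. So $U\subseteq\FF_2^2$, and $|U|\le2$ because $uv$ vanishes on $U$. Thus $[G:K]=[O:K\cap O]\ge2^{18}$, and $\delta(z)\ge2^{18}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
For (a), take the second group of Lemma~\ref{lem:groups}. We have $\log_3(257\cdot2^{20})<17.67$ and $\log_2b(G/Z)\le17$. Lemma~\ref{lem:compress}(a) with $N=Z$ gives size $O(k^{18.7})$. Lemma~\ref{lem:trees} gives $\tau_\infty(k,b(G))\ge k^{19}$.

For (b), take the first group. Lemma~\ref{lem:compress}(b) gives size $O(k^{1+\varepsilon+2\log_316})$ at depth at most $d+1$, where $d=(1+\varepsilon)\log_3k+O(1)$. For this $d$ and large $k$, we have $d(k^{1/d}-1)\ge(2-O(\varepsilon))\log_3k$. By Lemma~\ref{lem:trees},
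\[
 \tau_d(k,b(G)^c)\ge k^{1+(2-O(\varepsilon))\log_3(32^c)}.
\]
If $c>4/5$, then $32^c>16$, and the claim follows by taking $\varepsilon$ small.
\end{proof}

\section{Future directions}

Theorem~\ref{thm:beta} and Lemma~\ref{lem:mult} determine the invariant formula size, up to a factor depending only on $G$, whenever $G$ is regular and $\beta(G)=b(G)$. Theorem~\ref{thm:gap} shows that this equality can fail.

\begin{question}
Which groups satisfy $\beta(G)=b(G)$? What is the largest $c\in[1/2,4/5]$ such that $\LW{\AC_{d+1}}\ge\tau_d(k,b(G)^c)$ for all $G$, $k$ and $d$?
\end{question}

Our lower bound depends only on the abstract group. For a general representation, our upper bound spends two layers translating to and from other actions.

\begin{question}
For which transitive representations are these two layers necessary?
\end{question}

\end{document}
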